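\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ilim{\varprojlim}
\def\dlim{\varinjlim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Full}{Full}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Infinite Covers of Tiling Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy

\begin{abstract}
G\"ahler, Liu and Sadun classified the finite regular covers of a tiling space. We drop both finiteness and regularity, and classify all covers in which every orbit is dense. For finite covers this condition is the same as connectedness. We then determine the possible deck groups. A group is the deck group of such a regular cover of some $d$-dimensional tiling space if and only if it is virtually $\Z^k$ with $k<d$. For linearly repetitive tilings, the exact condition is that a central $\Z^k$ with $k<d$ has finite index. In particular, regular covers with dense orbits are automatically finite in dimension one, although every tiling space has infinite covers with dense orbits.
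\end{abstract}

\keywords{Aperiodic tilings, infinite covers, deck groups, minimal skew products}
\subjclass[2020]{52C23, 57M10, 37B05, 37B52}

\maketitle

\section{Introduction}

\subsection{Background}

In this paper a \emph{tiling space} $\Omega$ is the hull of a repetitive tiling of $\R^d$ that has finite local complexity and no periods. It is an inverse limit $\ilim\Gamma_n$ of finite complexes (\cite{AP}, \cite{Sad}). G\"ahler, Liu and Sadun \cite[Theorem 1.1]{GLS} proved that, for a \emph{finite} group $G$, the connected \emph{regular} covers of $\Omega$ with deck group $G$ correspond to the elements of
\begin{equation}\label{eq:GLS}
\dlim\Sur(\pi_1(\Gamma_n),G)/\Aut(G).
\end{equation}
Here $\dlim\Sur$ denotes the set of classes in $\dlim\Hom(\pi_1(\Gamma_n),G)$ whose representatives $\phi_n$ are onto for all large $n$.

Translations lift to any cover, and we call a cover \emph{minimal} if all of its orbits are dense. The orbits are the path components, so this is a topological condition. It says that the cover, like its base, is repetitive. A finite cover is minimal exactly when it is connected, and it is by proving minimality that \cite{GLS} proves connectedness. We ask what happens to \eqref{eq:GLS} for minimal covers that need not be finite or regular. Two lines of earlier work bear on this.

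\begin{itemize}
\item In shape theory, the covers that are pulled back from approximants are Fox's \emph{overlays}. They are classified by permutation representations of the groups $\pi_1(\Gamma_n)$ (\cite{Fox}, \cite{MM}), and they include all finite covers (see also \cite{HM}). Infinite covers need not be overlays. Eda and Matijevi\'c \cite{EM} constructed connected examples over solenoids.
\item In dynamics, regular covers are skew products. Minimal skew products with compact fibers are plentiful (\cite{GW}), while a skew product of a homeomorphism of a compact space by a real cocycle is never minimal, a fact that goes back to Besicovitch \cite{Bes}. Extensions of a single homeomorphism by nilpotent groups are studied in \cite{GH}.
\end{itemize}

\subsection{Results}

Fix a base tiling $T_0\in\Omega$ and patches $P_1\subset P_2\subset\cdots$ that exhaust it, with $P_n$ large enough to determine the image of $T_0$ in $\Gamma_n$. Let $\Xi_n$ be the Cantor set of tilings that contain $P_n$. An equivalence relation on $\Xi_n$ is \emph{local} if it only relates translates and, for each $v\in\R^d$, the set $\{T: T\sim T-v\}$ is clopen. Let $\Rel(\Xi_n)$ be the set of local equivalence relations whose classes are all dense. Restriction maps $\Rel(\Xi_n)$ to $\Rel(\Xi_{n+1})$.

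\begin{theorem}\label{thm:all}
Minimal covers of $\Omega$ with a base point over $T_0$, finite or infinite and regular or not, are classified up to equivalence by
\[ \dlim\Rel(\Xi_n). \]
There is a base-point-preserving map from one cover to another if and only if the first relation is contained in the second for large $n$. The number of sheets is the number of classes in an orbit. Two covers are equivalent without base points if and only if a translation carries the restriction of one relation to some non-empty clopen set onto a restriction of the other.
\end{theorem}

For regular covers the answer can be given in the language of \eqref{eq:GLS}. If $T$ and $T-v$ are both in $\Xi_n$, the segment between them projects to a loop $\ell_n(T,v)\in\pi_1(\Gamma_n)$. Call a class in $\dlim\Hom(\pi_1(\Gamma_n),G)$ \emph{full} if, for all large $n$ and every $T\in\Xi_n$, each element of $G$ has the form $\phi_n(\ell_n(T,v))$. Let $\Full(\Omega,G)$ be the set of full classes.

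\begin{theorem}\label{thm:regular}
For an arbitrary group $G$, the minimal regular covers of $\Omega$ with deck group isomorphic to $G$ are classified up to equivalence by
\[ \Full(\Omega,G)/\Aut(G). \]
The inclusion $\Full(\Omega,G)\subset\dlim\Sur(\pi_1(\Gamma_n),G)$ is an equality when $G$ is finite. For every infinite finitely generated $G$ and every $d$, it is strict for some $d$-dimensional substitution tiling space.
\end{theorem}

Thus \eqref{eq:GLS} is the finite case of Theorem \ref{thm:regular}. Our main result says exactly which groups admit full classes.

\begin{theorem}\label{thm:groups}
Let $d\ge1$ and let $G$ be a group.
\begin{enumerate}
\item[(a)] $G$ is the deck group of a minimal regular cover of some $d$-dimensional tiling space if and only if $G$ has a finite-index subgroup $\Z^k$ with $0\le k<d$.
\item[(b)] The base can be chosen linearly repetitive if and only if $G$ has a \emph{central} finite-index subgroup $\Z^k$ with $0\le k<d$. The base can then be generated by a primitive block substitution.
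\item[(c)] $G$ is the deck group of a connected regular cover of some $d$-dimensional tiling space if and only if $G$ is finitely generated.
\end{enumerate}
\end{theorem}

When $d=1$, part (a) shows that the covers listed in \cite{GLS} are all of the minimal regular covers. When $d\ge2$ there can be others. For instance, the infinite dihedral group occurs in the plane. By (b), it never occurs over a primitive self-similar tiling space, since these are linearly repetitive \cite{Sol}.

The restriction in (a) comes from a packing argument, Gromov's theorem and an area computation. To realize the groups, we build tilings in which supertiles are slowly rotated at every scale. The packing argument does not need regularity, and gives the first part of our last theorem.

\begin{theorem}\label{thm:irregular}
Let $\Omega$ be any $d$-dimensional tiling space.
\begin{enumerate}
\item[(a)] A finitely generated group of deck transformations of a minimal cover of $\Omega$ is virtually nilpotent, with growth degree at most $d-1$.
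\item[(b)] Every countable locally finite group acts faithfully by deck transformations on some minimal cover of $\Omega$. In particular, $\Omega$ has infinite minimal covers. When $d=1$, no other groups act in this way.
\end{enumerate}
\end{theorem}

The bound $d-1$ is attained, by Theorem \ref{thm:groups}. Groups of growth degree at most $3$ are virtually abelian, so for $d\le4$ the finitely generated groups that act on minimal covers are exactly those of Theorem \ref{thm:groups}(a). For $d\ge5$ we do not decide whether other nilpotent groups can act on irregular minimal covers.

Section \ref{sec:found} collects basic facts about transversals and covers. Section \ref{sec:covers} contains the two classifications. We prove the restrictions on deck groups in Section \ref{sec:restrict} and construct covers with prescribed groups in Section \ref{sec:realize}. Section \ref{sec:examples} treats some familiar tilings.

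\section{Foundations}\label{sec:found}

\subsection{Tilings and transversals}

We refer to \cite{Sad} for background. The space $\Omega$ is compact and metrizable, and $\R^d$ acts on it freely and minimally. The projection $\pr_n:\Omega\to\Gamma_n$ is onto, and $\pr_n(T)$ depends only on the tiles of $T$ within a fixed distance of the origin.

A {\bf transversal} is a non-empty clopen subset $\Xi$ of $\Xi_1$. The $\Xi_n$ form a neighborhood basis of $T_0$ in $\Xi_1$. For a small open ball $B$ about $0$, the map $(T,x)\mapsto T-x$ identifies $\Xi\times B$ with an open subset of $\Omega$. For each $v$, the set $\{T\in\Xi:T-v\in\Xi\}$ is clopen. If it is non-empty, $v$ is a {\bf return vector} of $\Xi$. By finite local complexity, a bounded set contains only finitely many return vectors. Since $T_0$ has no periods, it follows that the length $\rho_n$ of the shortest non-zero return vector of $\Xi_n$ tends to infinity.

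We say that $\Omega$ is {\bf linearly repetitive} if there is a $C\ge1$ such that, for all $T,T'\in\Omega$ and $r\ge1$, some $T-v$ with $|v|\le Cr$ agrees with $T'$ on the ball of radius $r$ about the origin. Linearly repetitive spaces are uniquely ergodic \cite{LP}.

\subsection{Covers}

A {\bf cover} is a surjection $p:E\to\Omega$ for which every tiling has an evenly covered neighborhood. Maps and equivalences of covers are continuous maps and homeomorphisms that commute with the projections. Homotopy lifting gives a continuous free action $e\mapsto e-x$ of $\R^d$ on $E$, which commutes with all maps of covers.

Two lifts of the same map agree on a clopen set. Hence the deck group of a connected cover acts freely. A connected cover is {\bf regular} if its deck group $G$ is transitive on each fiber. It is then a principal $G$-bundle, with $G$ discrete and acting on the left. Conversely, a connected principal $G$-bundle has deck group $G$. Any cover with a dense orbit is connected.

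\begin{lem}\label{lem:finite}
A connected finite cover is minimal.
\end{lem}

\begin{proof}
Let $A\subset E$ be closed and invariant. The function $T\mapsto|A\cap p^{-1}(T)|$ is upper semicontinuous and invariant, hence constant. Over an evenly covered open set it is a finite sum of indicator functions of closed sets, one for each sheet. The sum being constant, these sets are also open. So $A$ is clopen.
\end{proof}

\begin{lem}\label{lem:hit}
Let $E$ be minimal, let $s:\Xi\to E$ be a continuous section over a transversal, and let $K\subset E$ be compact. There is an $R$ such that each $e\in K$ satisfies $e-v\in s(\Xi)$ for some $|v|<R$.
\end{lem}

\begin{proof}
For small $B$, the set $s(\Xi)-B$ is the image of a section over an open set, so it is open. The sets $\{s(T)+v: T\in\Xi,\ |v|<R\}$ are therefore open. By minimality they increase to $E$, so one of them contains $K$.
\end{proof}

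The next fact is classical, and is part of the theory of overlays (\cite{Fox}, \cite{MM}).

\begin{prop}\label{prop:bundles}
For any discrete group $G$, pulling back from the approximants identifies $\dlim\Hom(\pi_1(\Gamma_n),G)$ with the set of isomorphism classes of pointed principal $G$-bundles over $\Omega$.
\end{prop}

\begin{proof}
By compactness, a bundle over $\Omega$ is given by constant transition functions on a sufficiently fine finite open cover. An isomorphism is likewise given by constants after a further refinement. Every open cover of $\Omega$ is refined by the preimage of a finite open cover of some $\Gamma_n$, and these last two covers have the same nerve because $\pr_n$ is onto. So bundles and isomorphisms are pulled back from $\Gamma_n$ for large $n$. There, pointed bundles are classified by their monodromy.
\end{proof}

\section{Constructing covers}\label{sec:covers}

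\subsection{Covers from relations}

The construction below is a topological counterpart of the index cocycle of a measurable subrelation \cite{FSZ}. For later use we allow subscripts. Let $\Xi$ be a transversal and $I$ a non-empty countable discrete set. An equivalence relation $Q$ on $\Xi\times I$ is {\bf local} if related tilings are translates and each set $\{T:(T,i)\sim(T-v,j)\}$ is clopen. Let $E_Q$ be the quotient of $\Xi\times I\times\R^d$ in which
\[ [T,i,x]=[T',j,x']\quad\Longleftrightarrow\quad (T,i)\sim(T',j)\ \text{ and }\ T-x=T'-x', \]
and put $p[T,i,x]=T-x$. Translations act on $E_Q$ through the last coordinate.

\begin{lem}\label{lem:EQ}
The map $p:E_Q\to\Omega$ is a cover with countable fibers. It is minimal if every class of $Q$ is dense in $\Xi\times I$.
\end{lem}

\begin{proof}
The identifications are made by homeomorphisms between open sets, so the quotient map is open. Its composition with $p$ is a local homeomorphism, so both maps are local homeomorphisms. Along a convergent sequence of identified pairs, the return vector $x-x'$ is eventually constant, and locality shows that the limits are identified. Hence $E_Q$ is Hausdorff.

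The set $p^{-1}(\Xi)$ is the union of the countably many sets $\{[T,i,v]:T,T-v\in\Xi\}$, one for each $i$ and each return vector $v$. Each is compact and open in $p^{-1}(\Xi)$, and projects homeomorphically to a clopen subset of $\Xi$. As $E_Q$ is Hausdorff, we can make them disjoint by removing from each one its predecessors. We obtain a partition of $p^{-1}(\Xi)$ into images of sections $s_j:C_j\to E_Q$, with $C_j\subset\Xi$ clopen.

The set of $T\in\Xi$ that lie in at least $k$ of the $C_j$ is open. The size of a fiber is constant along orbits, and each orbit meets each non-empty open subset of $\Xi$, so this set is empty or all of $\Xi$. In the second case let $j_k(T)$ be the $k$th index $j$ with $T\in C_j$. The function $j_k$ is locally constant. The sections $T\mapsto s_{j_k(T)}(T)$ therefore trivialize $p$ over $\Xi$. Translating them trivializes $p$ over all translates of $\Xi-B$, and these cover $\Omega$.

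Every orbit contains a point $[T,i,0]$, and with it $[T',j,0]$ for all $(T',j)\sim(T,i)$. If the classes are dense, the closure of the orbit contains the image of $\Xi\times I\times\{0\}$, and hence everything.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Here $I$ is a point, and we omit it. Let $E$ be minimal and let $s$ be a section over a transversal $\Xi$. Define $Q$ by declaring that $T\sim T'$ when $s(T)$ and $s(T')$ lie in the same orbit. Then $T\sim T-v$ means that $s(T)-v=s(T-v)$, a clopen condition. Lemma \ref{lem:hit}, applied to restrictions of $s$, shows that the classes are dense. The map
\begin{equation}\label{eq:iso}
E_Q\to E,\qquad [T,x]\mapsto s(T)-x
\end{equation}
is well defined and injective by the definition of $Q$, and surjective by Lemma \ref{lem:hit}. It is a local homeomorphism, so it is an equivalence.

If $e_0\in E$ lies over $T_0$, there is a section through $e_0$ over $\Xi_n$ for large $n$, and any two agree on some $\Xi_m$. So $(E,e_0)$ determines an element of $\dlim\Rel(\Xi_n)$. By \eqref{eq:iso}, this element determines $(E,e_0)$. Every $Q\in\Rel(\Xi_n)$ arises, from the section $T\mapsto[T,0]$ of $E_Q$.

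A pointed map of covers carries sections to sections and orbits to orbits, so it gives an inclusion of relations. Conversely, an inclusion $Q\subset Q'$ induces a map $E_Q\to E_{Q'}$. Points of the fiber over $T$ correspond to orbits above the orbit of $T$, and these correspond to the classes in that orbit.

Finally, let $s,s'$ be sections of $E,E'$ over $\Xi_n$, with relations $\sim$ and $\sim'$. If $h:E\to E'$ is an equivalence, then $h(s(T_0))=s'(T_0-v)+v$ for some $v$, by Lemma \ref{lem:hit}. The sections $h\circ s$ and $T\mapsto s'(T-v)+v$ agree on a transversal $U$, so for $T_1,T_2\in U$ we have
\[ T_1\sim T_2\quad\Longleftrightarrow\quad T_1-v\sim' T_2-v. \]
Conversely, if this holds for some $U$ and $v$, then $s$ and $T\mapsto s'(T-v)+v$ define the same relation on $U$, and \eqref{eq:iso} shows that $E$ and $E'$ are equivalent.
\end{proof}

\subsection{Regular covers}\label{subsec:regular}

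We now prove Theorem \ref{thm:regular}, except for its last sentence, which is proved in Subsection \ref{subsec:subst}. Let $(E,e_0)$ be the pointed bundle given by maps $\phi_n$, and let $\tilde\Gamma_n\to\Gamma_n$ be the corresponding covers. Since $\pr_n(\Xi_n)$ is the base point of $\Gamma_n$, the base point of $\tilde\Gamma_n$ gives a section $s$ over $\Xi_n$. These sections are compatible as $n$ grows, and
\begin{equation}\label{eq:monodromy}
s(T)-v=\phi_n(\ell_n(T,v))\,s(T-v)\qquad(T,\ T-v\in\Xi_n).
\end{equation}

If $E$ is minimal, the orbit of $s(T)$ meets $gs(\Xi_n)$ for each $g$, so the class is full. Conversely, suppose the class is full. For large $n$, every orbit contains a point $hs(T)$ with $h\in G$ and $T\in\Xi_n$, so by \eqref{eq:monodromy} it meets every $gs(\Xi_n)$. Its closure thus contains every $ge_0$, and hence the whole preimage of the orbit of $T_0$. This preimage is dense because $p$ is open. So $E$ is minimal.

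A minimal regular cover becomes a pointed $G$-bundle once we choose a base point and an isomorphism of its deck group with $G$. Varying these choices composes the $\phi_n$ with an arbitrary automorphism of $G$. The classification now follows from Proposition \ref{prop:bundles}.

If $G$ is finite and the $\phi_n$ are onto, then $E=\ilim\tilde\Gamma_n$ is an inverse limit of compact connected spaces. It is connected, hence minimal by Lemma \ref{lem:finite}, so the class is full. \qed

We also note that $E$ always maps onto $\tilde\Gamma_n$. If $E$ is connected, then every $\phi_n$ is onto, and so $G$ is finitely generated.

\section{Restrictions on deck groups}\label{sec:restrict}

In this section $E$ is a minimal cover, $s$ is a section over some $\Xi_n$, and $K=s(\Xi_n)$. Distinct deck transformations $g$ give disjoint sets $gK$.

\subsection{Growth}

\begin{proof}[Proof of Theorem \ref{thm:irregular}(a)]
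Let $H$ be a group of deck transformations with a finite symmetric generating set $S$ and word length $|g|$. By Lemma \ref{lem:hit}, there is a $C$ such that, for each $h\in S$, any point of $K$ can be moved into $hK$ by a translation of length at most $C$. Applying $g$, any point of $gK$ can be moved into $ghK$ in the same way. By induction,
\begin{equation}\label{eq:reach}
\text{for all $e\in K$ and $g\in H$ there is a $v$ with $|v|\le C|g|$ and $e-v\in gK$.}
\end{equation}
Fix $m\ge n$. Any point of $K$ can be moved into $s(\Xi_m)$ by a translation of length at most some $C_m$. So for each $g\in H$ there is a $v_g$ with
\[ |v_g|\le C|g|+C_m,\qquad s(T_0)-v_g\in gs(\Xi_m). \]
The $v_g$ are distinct. Since $T_0-v_g\in\Xi_m$, they are at least $\rho_m$ apart. Comparing volumes of balls gives
\[ \limsup_{r\to\infty}\ r^{-d}\,\#\{g:|g|\le r\}\le(2C/\rho_m)^d. \]
Letting $m\to\infty$, we see that $H$ has growth $o(r^d)$. A group of polynomial growth is virtually nilpotent \cite{Gro}. The growth of a nilpotent group is comparable to $r^D$, where $D=\sum_i i\operatorname{rank}(\gamma_i/\gamma_{i+1})$ and $(\gamma_i)$ is the lower central series (\cite{Bas}, \cite{Gui}). As $D$ is an integer, $D\le d-1$.
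\end{proof}

\subsection{Nilpotent vs.~abelian}

Now let $E$ be regular, with deck group $G$. As $G$ is finitely generated, it is virtually nilpotent, and so has a torsion-free nilpotent normal subgroup $N$ of finite index. We will show that $N$ is abelian. The argument is modeled on two facts about Lipschitz maps: derivatives of Lipschitz quotient maps between Euclidean spaces are onto \cite{BJLPS}, and derivatives of Lipschitz maps between Carnot groups are homomorphisms \cite{Pan}. An asymptotic cycle \cite{Sch} takes the place of the derivative.

The space $\Omega'=N\backslash E$ is a finite cover of $\Omega$. Choose a relatively compact Borel fundamental domain $D\subset E$ for $N$, and define $u:E\to N$ by $e\in u(e)D$. Then $u$ takes finitely many values on each compact set. Hence
\[ c(e,v)=u(e)^{-1}u(e-v) \]
is a Borel cocycle on $\Omega'$ that takes finitely many values when $v$ is bounded.

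\begin{lem}\label{lem:drift}
Let $a:N\to\R^m$ be a homomorphism whose image spans $\R^m$, let $b=a\circ c$, and let $\mu$ be an ergodic invariant probability measure on $\Omega'$. Then $Av=\int b(e,v)\,d\mu(e)$ defines a surjective linear map $A:\R^d\to\R^m$, and $b(e,v)=Av+o(|v|)$ for almost every $e$.
\end{lem}

\begin{proof}
The cocycle identity gives $|b(e,v)|\le L(1+|v|)$ for some $L$. So $A$ is additive and locally bounded, hence linear. For fixed $v$, Birkhoff's theorem shows that $b(e,jv)/j$ converges almost everywhere as $j\to\infty$. Since
\[ |b(e-w,jv)-b(e,jv)|\le2L(1+|w|), \]
the limit is invariant under all translations, so it equals $Av$. For almost every $e$ this holds for all rational $v$ at once. Approximating directions by a finite set of rational vectors and using the bound on $b$ gives $b(e,v)=Av+o(|v|)$.

Fix such an $e$, and let $g\in N$. By Lemma \ref{lem:hit} and \eqref{eq:reach}, there are vectors $v_j=O(j)$ with $e-v_j\in g^jK$. Then $b(e,v_j)=ja(g)+O(1)$, so $A(v_j/j)\to a(g)$. Thus the image of $A$ contains $a(N)$.
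\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:groups}(a)]
Suppose that $N$ is not abelian. By Mal'cev's theorem \cite[Chapter II]{Rag}, it is a cocompact lattice in a simply connected nilpotent Lie group, with Lie algebra $\mathfrak n$. Divide $\mathfrak n$ by a hyperplane of $[\mathfrak n,\mathfrak n]$ that contains $[\mathfrak n,[\mathfrak n,\mathfrak n]]$. This gives a homomorphism from $N$ to the group $\R^m\times\R$ with product
\[ (y,t)(y',t')=(y+y',\,t+t'+\omega(y,y')), \]
where $\omega$ is a non-zero alternating form. Its first component $a:N\to\R^m$ has spanning image. Take $A$ and a typical $e$ from Lemma \ref{lem:drift}.

Fix $v,w\in\R^d$. Let $0=x_0,x_1,\dots,x_{4r}=0$ go around the parallelogram spanned by $rv$ and $rw$, in steps $v,w,-v,-w$. Let $(y_i,t_i)$ be the image of $c(e,x_i)$. The increments
\[ (y_i,t_i)^{-1}(y_{i+1},t_{i+1})=(y_{i+1}-y_i,\ t_{i+1}-t_i-\omega(y_i,y_{i+1})) \]
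are bounded independently of $r$. Summing around the loop gives $\sum\omega(y_i,y_{i+1})=O(r)$.

Put $z_i=Ax_i$ and $\delta_i=y_i-z_i$, so that $\max|\delta_i|=o(r)$. With indices taken cyclically, and using $\omega(\delta_i,\delta_i)=0$,
\[ \sum\omega(y_i,y_{i+1})-\sum\omega(z_i,z_{i+1})
=\sum\omega\big(\delta_i,\,(y_{i+1}-y_i)+(z_i-z_{i-1})\big)=o(r^2). \]
But $\sum\omega(z_i,z_{i+1})=2r^2\omega(Av,Aw)$. Hence $\omega(Av,Aw)=0$ for all $v,w$. Since $A$ is onto, $\omega=0$, a contradiction. So $N\cong\Z^k$, and $k<d$ by Theorem \ref{thm:irregular}(a).
\end{proof}

\subsection{Linearly repetitive tilings}

\begin{lem}\label{lem:LR}
A connected finite regular cover $\Omega'$ of a linearly repetitive tiling space is linearly repetitive, and hence uniquely ergodic.
\end{lem}

\begin{proof}
Let $F$ be the deck group, and write $\lambda(T,v)=\phi_n(\ell_n(T,v))\in F$ as in \eqref{eq:monodromy}. We view a point $gs(T)$ of $\Omega'$ as the tiling $T$ in which the copy of $P_n$ at $v$ carries the subscript $g\lambda(T,v)$. There is an $r_0\ge1$ such that the presence of this copy, and the value $\lambda(T,v)$, depend only on the tiles within $r_0$ of the segment $[0,v]$.

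Fix $T\in\Xi_n$ and $r\ge r_0$. Call $v$ an \emph{$r$-return} if $T-v$ agrees with $T$ on the ball of radius $r$. Let $C$ be the repetitivity constant, put $\Lambda=6C^2+8C+1$ and $R_i=\Lambda^ir$, and set
\[ A_i=\{\lambda(T,v): v\text{ is an $r$-return and }|v|\le R_i\}. \]
These sets are non-empty and increasing, so $A_i=A_{i+1}$ for some $i<|F|$. Let $F_0=\{g:gA_i=A_i\}$ and $\rho=2R_i$. If $w$ is a $\rho$-return and $v$ is an $r$-return with $|v|\le R_i$, then $w+v$ is an $r$-return and $\lambda(T,w+v)=\lambda(T,w)\lambda(T,v)$. Hence $\lambda(T,w)\in F_0$ for every $\rho$-return $w$ with
\begin{equation}\label{eq:short}
|w|\le R_{i+1}-R_i=(3C^2+4C)\rho.
\end{equation}

Any $\rho$-return is joined to $0$ by a chain of $\rho$-returns with steps of length at most $3C\rho$. Consider a step from $w$ to $w'$. The pattern of radius $(3C+1)\rho$ about $w$ also occurs about some $w_1$ with $|w_1|\le C(3C+1)\rho$. Both $w_1$ and $w_1'=w_1+w'-w$ are $\rho$-returns satisfying \eqref{eq:short}, so
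\[ \lambda(T,w)^{-1}\lambda(T,w')=\lambda(T,w_1)^{-1}\lambda(T,w_1')\in F_0. \]
Thus $\lambda(T,w)\in F_0$ for all $\rho$-returns $w$. Since $\Omega'$ is minimal, $F_0=F$, and so $A_i=F$.

The pattern of radius $2\Lambda^{|F|}r$ in $T$ therefore contains the pattern of radius $r$ with every possible central subscript, whatever its own central subscript is. A pattern of radius $r$ and its central subscript determine all subscripts out to distance $r-r_0$. Since the larger pattern occurs within distance $O(r)$ of every point of every tiling, $\Omega'$ is linearly repetitive.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:groups}(b)]
Let $a:N\cong\Z^k\to\R^k$ be the inclusion. For $g\in G$, define a matrix $M_g$ by $a(ghg^{-1})=M_ga(h)$ for $h\in N$. If $e=he'$ with $e'\in D$, then $u(ge)=ghg^{-1}u(ge')$, and $u(gD)$ is finite. So
\[ b(ge,v)=M_gb(e,v)+O(1), \]
uniformly in $e$ and $v$. By Lemma \ref{lem:LR}, $\Omega'$ has only one invariant probability measure, which $g$ must preserve. Integrating gives $A=M_gA$. Since $A$ is onto, $M_g$ is the identity. So $N$ is central.
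\end{proof}

\section{Realizing deck groups}\label{sec:realize}

A minimal $\Z^d$-subshift $X$ without periods defines a tiling space with labeled unit cubes as tiles, namely its suspension. A continuous cocycle $c:X\times\Z^d\to G$ defines the skew product action $(x,g)\mapsto(v\cdot x,\,g\,c(x,v))$ on $X\times G$. The suspension of this action is a principal $G$-bundle over the tiling space. It is minimal, or has a dense orbit, exactly when the skew product does.

\subsection{Substitution tilings}\label{subsec:subst}

Let $G$ have a finite symmetric generating set $S$. Take the alphabet $\{a,b\}\sqcup S$, and map words to $G$ by $\phi(a)=\phi(b)=1$ and $\phi(s)=s$. Let $w$ be the concatenation of the three-letter words $s\,a\,s^{-1}$ for $s\in S$, and define
\[ \sigma(y)=a\,w\,b\,y\qquad\text{for each letter }y. \]
This substitution is primitive and of constant length, and $\phi\circ\sigma=\phi$. The words $\sigma^n(a)$ and $\sigma^n(b)$ differ only in their last letter, so its subshift $(X,\tau)$ is not periodic. Primitive substitution subshifts are linearly repetitive \cite{DHS}. The same then holds for $X^d$, which is generated by the product block substitution. Let $c$ be the cocycle on $X$ with $c(x,1)=\phi(x_0)$.

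The next lemma uses nested prefixes, as in \cite[Lemma 3.1]{GLS}.

\begin{lem}\label{lem:prefix}
For each non-empty open $U\subset X$ and finite $F\subset G$, there is an $n$ such that $F\subset\{c(x,t):\tau^tx\in U\}$ whenever $x_0x_1\cdots$ begins with $\sigma^n(a)$.
\end{lem}

\begin{proof}
For each $g\in S\cup\{1\}$, the word $\sigma(a)$ has a prefix of value $g$ followed by $a$. By induction, for each $|g|\le m$, the word $\sigma^m(a)$ has a prefix of value $g$ followed by $a$. So $\sigma^{m+l}(a)$ has a prefix of value $g$ followed by $\sigma^l(a)$. Choose $l$ and a position $j$ in $\sigma^l(a)$ such that $\tau^jx\in U$ whenever $x$ begins with $\sigma^l(a)$. Let $h$ be the value of the first $j$ letters of $\sigma^l(a)$. Then $n=m+l$ works as soon as $|fh^{-1}|\le m$ for all $f\in F$.
\end{proof}

Some $x\in X$ begins with every $\sigma^n(a)$, and then $(x,1)$ has a dense orbit in $X\times G$. Taking the product with $X^{d-1}$ gives a connected regular $G$-cover in dimension $d$. Together with the last paragraph of Subsection \ref{subsec:regular}, this proves Theorem \ref{thm:groups}(c), and shows that the class of this cover lies in $\dlim\Sur$. If $G$ is infinite, $X\times G$ is not minimal, by Theorem \ref{thm:irregular}(a) in dimension one. Neither is its product with $X^{d-1}$, so the class is not full. This completes the proof of Theorem \ref{thm:regular}.

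\begin{proof}[Proof of sufficiency in Theorem \ref{thm:groups}(b)]
Let $z:\Z^k\to G$ be an embedding with central image of finite index. Let $\Z\times\Z^k$ act on $X\times X^k\times G$ by
\[ (t,v)\cdot(x,y,g)=(\tau^tx,\ v\cdot y,\ g\,c(x,t)\,z(v)). \]
The quotient $W=(X^k\times G)/\Z^k$ is a finite disjoint union of copies of $X^k$, and right multiplication gives a minimal action of $G$ on $W$. Our action is minimal if and only if the map $(x,\eta)\mapsto(\tau x,\eta\,\phi(x_0))$ of $X\times W$ is minimal.

Let $U\times V\subset X\times W$ be open and non-empty. By compactness there is a finite $F\subset G$ such that $\eta F$ meets $V$ for every $\eta\in W$. Take $n$ from Lemma \ref{lem:prefix}. Every orbit contains a point $(x,\eta)$ with $x$ beginning with $\sigma^n(a)$, and therefore meets $U\times V$. This proves minimality in dimension $k+1$. To reach dimension $d$, take the product with $X^{d-k-1}$.
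\end{proof}

\subsection{Virtually abelian groups}

We now prove sufficiency in Theorem \ref{thm:groups}(a). Let $N\cong\Z^k$ be a normal subgroup of finite index in $G$, with $k<d$. We first build a minimal $\Z^d$-action that commutes with $G$ on a larger space, using periodic approximation and Baire category in the manner of \cite{AK} and \cite{GW}. We then code this action by a subshift. There are five steps.

\medskip\noindent{\bf Step 1: A space of frames.}
Since $H^2(G/N;\R^k)=0$, the group $G$ acts on $\R^k$ by affine maps $y\mapsto M_gy+t_g$, with $N$ acting as a lattice of translations. Averaging an inner product, we may assume that $M_g\in\mathrm O(k)$. Let $J=\mathrm{SO}(d)\times\mathrm U(|G/N|)$, a compact connected group with a bi-invariant metric. It acts on $\R^d$ through its first factor. Define a homomorphism $\iota:G\to J$ with kernel $N$ by
\[ \iota(g)=\big(\operatorname{diag}(M_g,\det M_g,1,\dots,1),\ \operatorname{reg}(gN)\big), \]
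where $\operatorname{reg}$ is the regular representation of $G/N$. Let $P:\R^d\to\R^k$ be the projection to the first $k$ coordinates, and put
\[ \mathsf M=\R^d\rtimes J,\qquad Y=\R^k\times J. \]
The group $G$ acts on $Y$ on the left, and $\mathsf M$ acts on the right, by
\[ g(y,\kappa)=(M_gy+t_g,\ \iota(g)\kappa),\qquad (y,\kappa)(x,\lambda)=(y+P\kappa x,\ \kappa\lambda). \]
These actions commute because $P\iota(g)=M_gP$. The action of $G$ is free, proper and cocompact.

\medskip\noindent{\bf Step 2: Points near every line.}
The following is an easy relative of the dense forests of \cite{SW}.

\begin{lem}\label{lem:forest}
Let $\delta,R>0$ and $m\ge1$. For every large integer $q'$ there is a $q'\Z^d$-periodic set of points in $\R^d$, periodically colored with $m$ colors and more than $R$ apart, such that every line passes within $\delta$ of a point of each color.
\end{lem}

\begin{proof}
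Fix a grid $t^{-1}\Z^d$, with $t$ an integer and $\sqrt d/t<\delta/2$. Give its sites, taken modulo $q'\Z^d$, independent uniform labels in $\{0,\dots,m\}$. Keep a site with color $j\ge1$ if its label is $j$ and all other sites within distance $R$ have label $0$. For large $q'$, this has a probability $\beta>0$ that does not depend on $q'$. These events are independent for sites that are pairwise more than $2R$ apart modulo $q'\Z^d$.

Modulo $q'\Z^d$, there are $O(q'^{\,2d})$ segments with endpoints on the grid and length between $q'/5$ and $q'/3$. Within $\delta/2$ of each one we can choose at least $\gamma q'$ sites that are pairwise more than $2R$ apart modulo $q'\Z^d$, where $\gamma>0$ is a constant. The probability that, for some segment and some color, none of the chosen sites is kept with that color is $O(q'^{\,2d}(1-\beta)^{\gamma q'})$. This is less than $1$ for large $q'$. Finally, the $\delta/2$-neighborhood of any line contains one of these segments.
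\end{proof}

\noindent{\bf Step 3: Slow twists.}
Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$.

\begin{lem}\label{lem:twist}
Let $q$ be a power of $2$, let $V\subset Y$ be open and non-empty, and let $\epsilon>0$. There are a larger power $q'$ of $2$ and a map $\Psi:q\Z^d\to\mathsf M$ such that
\begin{enumerate}
\item[(i)] $\Psi(x+q'v)=(q'v,1)\Psi(x)$ for all $x$ and all $v\in\Z^d$;
\item[(ii)] $\Psi(x)^{-1}\Psi(x+qe_i)$ is within $\epsilon$ of $(qe_i,1)$ for all $x$ and $i$;
\item[(iii)] for every $\eta\in Y$ there is an $x$ with $\eta\Psi(x)\in V$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $(y_1,\kappa_1)$ and $\delta$ so that $V$ contains the product of the closed $\delta$-balls about $y_1$ and $\kappa_1$. Since $J$ is compact and connected, it has a $\delta$-dense subset of the form $\exp\xi_1,\dots,\exp\xi_m$. For $\theta>0$, let
\[ \chi(x)=\max\{0,\,1-\theta\log(1+|x|)\}. \]
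Given a point $a\in\R^d$ with a color $j$, let $x_a\in q\Z^d$ be obtained by rounding the coordinates of $a$ down. Define the \emph{twist at $a$} by $\Psi_a(x_a+x)=(x_a+\psi(x),\lambda(x))$ for $x\in q\Z^d$, where
\[ \lambda(x)=\exp(\chi(x)\xi_j),\qquad \psi(x)=\lambda(x)x+\chi(x)(a-x_a). \]
Then $\Psi_a(x_a)=(a,\exp\xi_j)$, and $\Psi_a(x)=(x,1)$ when $|x-x_a|\ge \exp(1/\theta)$.

If $x'=x+qe_i$, then $|\chi(x')-\chi(x)|\le\theta q(1+q)/(1+|x'|)$. So $\lambda(x)^{-1}\lambda(x')$ is within $O(\theta)$ of the identity, and
\[ \psi(x')-\psi(x)-\lambda(x)qe_i=(\lambda(x')-\lambda(x))x'+(\chi(x')-\chi(x))(a-x_a)=O(\theta). \]
The constants depend only on $d$, $q$ and the $\xi_j$. Fix $\theta$ so small that all twists satisfy (ii).

Apply Lemma \ref{lem:forest} with $R=2\exp(1/\theta)+q+2q\sqrt d$ and with $q'$ a large power of $2$. For each colored point $a$, let $\Psi=\Psi_a$ within distance $\exp(1/\theta)$ of $x_a$. Elsewhere let $\Psi(x)=(x,1)$. These regions are more than $q$ apart, so (i) and (ii) hold.

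Let $\eta=(y,\kappa)$. Since $k<d$, the affine subspace $\{x\in\R^d:y+P\kappa x=y_1\}$ contains a line. Choose $j$ with $\kappa\exp\xi_j$ within $\delta$ of $\kappa_1$, and a point $a$ of color $j$ within $\delta$ of this line. Then $\eta\Psi(x_a)=(y+P\kappa a,\kappa\exp\xi_j)\in V$.
\end{proof}

\noindent{\bf Step 4: A minimal action.}
Let $Z=\Z_2^d$, where $\Z_2$ is the group of $2$-adic integers. A continuous cocycle $c:Z\times\Z^d\to\mathsf M$ defines an action
\begin{equation}\label{eq:action}
v\cdot(z,\eta)=(z+v,\ \eta\,c(z,v))
\end{equation}
on $Z\times Y$ that commutes with $G$. We claim that this action is minimal for some $c$.

Say that $w:\Z^d\to\mathsf M$ has \emph{period $q$}, a power of $2$, if $w(x+qv)=(qv,1)w(x)$ for all $x,v\in\Z^d$. An example is $w(x)=(x,1)$. Such a map defines a continuous cocycle
\[ c_w(z,v)=w(x)^{-1}w(x+v),\qquad\text{where } x\equiv z \pmod q. \]
Let $\mathcal C$ be the closure of the set of these cocycles under uniform convergence of the functions $c(\cdot,e_i)$. It is a non-empty, completely metrizable space of cocycles. For a compact set $L$ and a non-empty open set $O$ in $Z\times Y$, let $\mathcal C(L,O)$ be the set of $c\in\mathcal C$ for which the orbit of every point of $L$ meets $O$. This set is open, by the compactness of $L$.

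To see that it is dense, start with $w$ of period $q$. After increasing $q$, we may assume that $O$ contains $(r_0+qZ)\times V_0$, with $r_0\in\{0,\dots,q-1\}^d$ and $V_0$ open and non-empty. Apply Lemma \ref{lem:twist} to $V=V_0w(r_0)^{-1}$, and define
\[ w'(x+r)=\Psi(x)w(r)\qquad(x\in q\Z^d,\ r\in\{0,\dots,q-1\}^d). \]
By (i), $w'$ has period $q'$. Its increments inside a block equal those of $w$. Across a face of a block they have the form $w(r)^{-1}\Psi(x)^{-1}\Psi(x+qe_i)w(r')$, where those of $w$ are $w(r)^{-1}(qe_i,1)w(r')$. By (ii), $c_{w'}$ tends to $c_w$ as $\epsilon\to0$.

Given $(z,\eta)$, pick $x_1\in\Z^d$ congruent to $z$ modulo $q'$. For each $x\in q\Z^d$, the orbit of $(z,\eta)$ under $c_{w'}$ contains
\[ \big(z-x_1+x+r_0,\ \ \eta\,w'(x_1)^{-1}\Psi(x)w(r_0)\big). \]
By (iii), one of these points lies in $O$. So $c_{w'}\in\mathcal C(L,O)$, which proves density.

Let $L$ run through an exhaustion of $Z\times Y$ and $O$ through a countable basis. By Baire's theorem, some $c$ lies in all the sets $\mathcal C(L,O)$. For this $c$, the action \eqref{eq:action} is minimal.

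\medskip\noindent{\bf Step 5: Coding.}
The quotient $G\backslash Y$ is a compact manifold. Cover it by finitely many small open balls, remove from each the closures of its predecessors, and lift. This gives a relatively compact open set $D\subset Y$ whose $G$-translates are disjoint and have dense union. For $0\ne t\in\Z_2$, let $\nu(t)\in\{0,1\}$ be the parity of the $2$-adic valuation of $t$. The formula
\[ f(z,\eta)=(\nu(z_1),\dots,\nu(z_d),g)\qquad\text{for }\eta\in gD \]
defines a locally constant function on a dense open subset of $Z\times Y$. Call a point $\zeta$ \emph{generic} if its whole orbit lies in this subset. Generic points form a dense, $G$-invariant set. Let
\[ W\subset(Z\times Y)\times(\{0,1\}^d\times G)^{\Z^d} \]
be the closure of the set of pairs $\big(\zeta,(f(v\cdot\zeta))_v\big)$ with $\zeta$ generic. It is invariant under $\Z^d$ and under $G$. For a point of $W$ over $\zeta$, write $g_v\in G$ for the subscript at position $v$. Then
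\begin{equation}\label{eq:code}
v\cdot\zeta\in Z\times g_v\overline D.
\end{equation}

A compact set meets only finitely many translates of $\overline D$. So \eqref{eq:code} shows that the projection $W\to Z\times Y$ is proper, and hence closed. It is one-to-one over generic points, since $f$ is locally constant. A non-empty closed $\Z^d$-invariant subset of $W$ projects onto $Z\times Y$ by Step 4. It therefore contains all the generic pairs, and equals $W$. Thus $\Z^d$ acts minimally on $W$.

By \eqref{eq:code} again, the ratios $g_v^{-1}g_{v+e_i}$ lie in a fixed finite set. Replace each subscript $g_v$ by these $d$ ratios, keeping the $d$ bits. This gives a continuous, shift-equivariant and $G$-invariant map from $W$ to a full shift over a finite alphabet. Its image $X$ is also the image of the compact set $\{g_0=1\}$, so $X$ is a subshift. Recording $g_0$ as well maps $W$ onto $X\times G$, and intertwines the action on $W$ with the skew product defined by the ratios. Hence $X$ and $X\times G$ are minimal.

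Finally, the $i$th bit of any point of $X$, read in the direction $e_i$, is a limit of shifts of $(\nu(t))_{t\ge1}$. That is, it is a period doubling sequence, and so is not periodic. Therefore no point of $X$ has a non-zero period. Suspending $X\times G\to X$ completes the proof of Theorem \ref{thm:groups}. \qed

\subsection{Locally finite groups}

It remains to prove Theorem \ref{thm:irregular}(b). Let $\Omega$ be arbitrary and let $\Xi=\Xi_1$. A subset of $\Xi$ is \emph{$R$-separated} if no two of its points differ by a non-zero translation of length at most $R$. Each point has an $R$-separated clopen neighborhood. A \emph{slide} is a map $T\mapsto T-v(T)$ from a transversal to $\Xi$, with $v$ locally constant.

\begin{lem}\label{lem:slide}
Let $U\subset A$ be transversals, let $F$ be a finite group, and let $R>0$. There are a slide $f:A\to A$ and a locally constant map $b:A\to F$ such that each non-empty fiber of $f$ is $R$-separated and contains, for every $g\in F$, a point of $U$ at which $b=g$.
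\end{lem}

\begin{proof}
Let $t$ be the number of return vectors of $\Xi$ of length at most $R$, including $0$. Pick $T_*\in U$ and vectors $v_{i,g}$, for $1\le i\le t$ and $g\in F$, that are more than $R$ apart and satisfy $T_*-v_{i,g}\in U$. If $V$ is a small enough clopen neighborhood of $T_*$, the sets $V_{i,g}=V-v_{i,g}$ are disjoint subsets of $U$ with $R$-separated union.

Give $V_{i,g}$ the color $i$. Partition the rest of $A$ into finitely many $R$-separated clopen sets. Treating these in turn, give each point the least color not yet used on its translates by vectors of length at most $R$. The result is a locally constant coloring $i:A\to\{1,\dots,t\}$ with $R$-separated color classes.

By minimality and compactness, there is a slide $h:A\to V$ with $h(T-v_{i,g})=T$ for $T\in V$. Put $f(T)=h(T)-v_{i(T),1}$. Let $b=g$ on each $V_{i,g}$ and $b=1$ elsewhere. The fiber of $f$ through $T$ has a single color, and contains $h(T)-v_{i(T),g}$ for every $g$.
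\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irregular}(b)]
Let $L$ be countable and locally finite. List all pairs $(U_m,h_m)$, $m\ge1$, consisting of a transversal and an element of $L$. We define maps
\[ \Pi_m:\Xi\times L\to\Xi\times L,\qquad \Pi_m(T,g)=(T-v_m(T),\ g\beta_m(T)), \]
with $v_m$ and $\beta_m$ locally constant, starting from the identity $\Pi_1$.

Given $\Pi_m$, let $F\le L$ be a finite subgroup containing $h_m$ and the values of $\beta_m$. The set $\Pi_m(U_m\times\{h_m\})$ contains $U\times\{h'\}$ for some transversal $U$ and some $h'\in F$. Apply Lemma \ref{lem:slide} with $A=\Xi$ and $R=m+2\max|v_m|$. Let $\Pi_{m+1}$ be $\Pi_m$ followed by the map $(T,g)\mapsto(f(T),gb(T))$. This last map identifies each point of $\Xi\times F$ with some point of $U\times\{h'\}$. Hence $\Pi_{m+1}$ identifies each point of $\Xi\times\{1\}$ with some point of $U_m\times\{h_m\}$.

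Let $Q$ relate two points if some $\Pi_m$ identifies them. This equivalence relation is invariant under left multiplication by $L$. The classes of the points $(T,1)$ are dense, so all classes are dense. If two points are identified by $\Pi_{m+1}$ but not by $\Pi_m$, their images under $\Pi_m$ involve distinct tilings in one fiber of $f$. By the choice of $R$, the original tilings differ by a translation longer than $m$. So for translations of length at most $m$, the relation $Q$ is decided by $\Pi_m$. This shows that $Q$ is local.

By Lemma \ref{lem:EQ}, $E_Q$ is a minimal cover. The group $L$ acts on it by the deck transformations $h[T,g,x]=[T,hg,x]$. The action is faithful, since $(T,g)\sim(T,g')$ forces $g=g'$.

Conversely, a minimal cover has countable fibers by \eqref{eq:iso}, so its deck group is countable. When $d=1$, this group is locally finite by Theorem \ref{thm:irregular}(a).
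\end{proof}

\section{Other examples}\label{sec:examples}

\begin{example}[Fibonacci]
The Fibonacci substitution is an automorphism of the free group $\mathbb F_2$, so $\dlim\Sur(\pi_1(\Gamma_n),G)=\Sur(\mathbb F_2,G)$ for every $G$ \cite[Section 5]{GLS}. By Theorem \ref{thm:groups}, none of these classes is full when $G$ is infinite. They need not even give connected covers. Sending both letters to $1\in\Z$ unwraps the suspension, and the resulting cover is the product of a Cantor set and a line. So \eqref{eq:GLS} fails for infinite groups whether one asks for minimal covers or only for connected ones.
\end{example}

\begin{example}[Products of Sturmian tilings]
Let $X_\alpha$ and $X_\beta$ be the Sturmian subshifts of irrational slopes $\alpha$ and $\beta$. On $X_\alpha\times X_\beta$, consider the $\Z$-valued cocycle $c(x,v)=v_1-v_2$. The return times to any Sturmian word have greatest common divisor $1$, so this class always lies in $\dlim\Sur$. The skew product is minimal exactly when the kernel $\Z(1,1)$ acts minimally on $X_\alpha\times X_\beta$. This action factors onto the rotation of the torus by $(\alpha,\beta)$, and the one-point fibers are dense. So the class is full if and only if $1,\alpha,\beta$ are rationally independent. The product of the Fibonacci and silver mean spaces gives a minimal $\Z$-cover, while the same rule on the square of the Fibonacci space does not.
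\end{example}

\begin{example}[The squiral tiling]
Here $\pi_1(\Gamma_n)=\Z^2$, and substitution acts as multiplication by $3$ \cite[Section 6]{GLS}. If a connected cover is pulled back from an approximant, its models over all later approximants are connected. It is therefore regular, with a finitely generated abelian deck group $G$ that satisfies $3G=G$. Such a group is finite. Hence none of the infinite minimal covers given by Theorem \ref{thm:irregular}(b) comes from an approximant. This is why Theorem \ref{thm:all} uses relations on transversals rather than subgroups of $\pi_1(\Gamma_n)$.
\end{example}

\end{document}
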